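# One slope suffices: short proofs for densest subgraphs with a convex or concave size function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawase and Miyauchi gave exact and approximate algorithms for maximizing $w(T)/f(|T|)$ over the vertex sets of a weighted graph, where $f$ is convex or concave. We derive all their algorithmic theorems from one number: the slope of $f$ at the optimal size, multiplied by the optimal value. One degree count analyses greedy peeling in both cases and improves the concave ratio from 3 to the tight value 2. One expectation proves that their linear programs are exact, with no search for a rounding threshold. Their running-time bounds follow from Goldberg's ordinary cut network, with no gadget encoding $f$.

## 1. The theorem

Let $G=(V,E)$ be a simple graph with $n$ vertices, $m\ge1$ edges and positive rational edge weights. For $T\subseteq V$, let $w(T)$ be the total weight of the edges inside $T$, and let $d_T(v)$ be the weighted degree of $v$ in $G[T]$.

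Let $f:\mathbb Z_{\ge0}\to\mathbb R_{\ge0}$ be nondecreasing, with $f(0)=0$. We assume $f(2)>0$, so that the problem is well defined. The function is *convex* if its increments are nondecreasing and *concave* if they are nonincreasing. The task is to maximize the *value* $w(T)/f(|T|)$ over sets with $|T|\ge2$. An algorithm has *ratio* $\gamma$ if the optimal value is at most $\gamma$ times the value of its output. As in [1], arithmetic operations and comparisons of $p\,f(i)$ with $q\,f(j)$ have unit cost.

We need three more definitions.

*Peeling* starts from $V$, repeatedly deletes a vertex of minimum weighted degree, and returns the best set it has seen. It takes $O(m+n\log n)$ time with a Fibonacci heap, and $O(m+n)$ time with degree buckets if $G$ is unweighted.

The linear program $\mathrm{LP}_k$ is

$$
\max\ \sum_{e\in E}w(e)x_e\quad\text{subject to}\quad \sum_{v\in V}y_v=k,\qquad x_{uv}\le y_u,\ \ x_{uv}\le y_v\ \ (uv\in E),
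$$

with all variables in $[0,1]$. The *support* of a solution is $\{v:y_v>0\}$.

A *dense frontier point* is a point of $\{(|T|,w(T)):T\subseteq V\}$ that, for some $\mu>0$, is the unique point maximizing $w(T)-\mu|T|$.

The main results of [1] are its Theorems 2–7, in the arXiv numbering. (Its Theorem 1 is a separate, short hardness reduction.) The following statement contains all six guarantees.

**Theorem.** *Let $S$ be any optimal set, and let $s=|S|$.*

**(a)** *If $f$ is convex, taking the better of a heaviest edge and the output of peeling requires $O(m+n\log n)$ time and has ratio*

$$
\min\left\{\frac{f(2)/2}{f(s)/s^2},\ \frac{2f(n)/n}{f(s)-f(s-1)}\right\}.
$$

*If $f$ is concave, the following hold.*

**(b)** *Peeling has ratio $2$.*

**(c)** *The support of every optimal solution of $\mathrm{LP}_s$ is an optimal set. If $(k,z)$ is a dense frontier point, the support of every optimal solution of $\mathrm{LP}_k$ has size $k$ and weight $z$. Hence solving $\mathrm{LP}_0,\dots,\mathrm{LP}_n$ gives, in polynomial time, an optimal set and a set for every dense frontier point.*

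**(d)** *If $G$ is unweighted, an optimal set can be found by minimum cuts in $O(n^3)$ time. For arbitrary weights and $0<\varepsilon<1$, ratio $1+\varepsilon$ can be achieved in time $O\big(\frac{n^3}{\log n}\log\frac{\log n}{\varepsilon}\big)$.*

### Previous proofs

Kawase and Miyauchi [1] prove (a) and (d). They prove (b) with ratio 3, and (c) with a search over rounding thresholds in place of the support. Each part has its own argument.

Their ratio 3 rests on Andersen and Chellapilla's theorem on densest subgraphs with at least $k$ vertices [2]. Chekuri, Quanrud and Torres [3] extend this route to supermodular numerators, again obtaining 3 for graphs. That bound is still the one quoted in 2026 [4].

Polynomial solvability for concave $f$ also follows from general submodular minimization [1, §3.3]. The frontier can also be obtained from the minimum-norm base [5]. Both derivations depend on substantial general theory.

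### What is new

| Part | Proof in [1] | Proof here |
|---|---|---|
| (a) | Monotonicity of edge density, a brute-force lemma and a peeling lemma | Degree count (3) and one averaging step |
| (b) | Reduction to the theorem of [2], giving ratio 3 | One more line after (3), giving ratio 2 |
| (c) | Two integrals, sorting, summation by parts, and an auxiliary concave function for each frontier point | The expectation of a linear inequality |
| (d) | A gadget with $n$ extra nodes and $n^2$ extra arcs encoding the second differences of $f$ | Nested cuts in a network independent of $f$ |

The largest savings are in (b) and (c). Part (a) streamlines the original argument so that it also proves (b). Beyond standard data structures, we use only two external facts, both also used in [1] and both needed only for running times:

- Linear programs can be solved in polynomial time.
- A minimum source–sink cut in an $N$-node network can be found in $O(N^3/\log N)$ time [6].

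Several ingredients are borrowed. Looking at the first optimal vertex to be peeled is the standard analysis of Charikar's algorithm [7, 8], and the degree bound (1) appears in the convex analysis of [1]. Threshold rounding comes from [7]. A supporting line is used in [1, §3.1] to describe the frontier; here it proves the algorithms correct. The cut network is Goldberg's [9], and recursion on nested cuts is standard in parametric flow [10, 11].

Tatti [11] proves a closely related factor 2 for peeling as an approximation to the locally dense decomposition. To our knowledge, (b) has not been stated before.

## 2. The slope

Put

$$
\rho=\frac{w(S)}{f(s)},\qquad \lambda=\rho\,\big(f(s)-f(s-1)\big)\ \ge 0 .
$$

Optimality says that $w(T)\le\rho f(|T|)$ for all $T\subseteq V$, with equality at $S$. (For $|T|\le1$ the left side is zero.) Taking $T=S\setminus\{v\}$ gives

$$
d_S(v)=w(S)-w(S\setminus\{v\})\ \ge\ \lambda\qquad\text{for all }v\in S. \tag{1}
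$$

If $f$ is concave, then at every integer it lies on or below the line through its values at $s-1$ and $s$. So **for concave $f$**,

$$
w(T)\ \le\ \rho f(|T|)\ \le\ w(S)+\lambda\,(|T|-s)\qquad\text{for all }T\subseteq V. \tag{2}
$$

## 3. Peeling: proof of (a) and (b)

Let $C$ be the last set seen by peeling that contains $S$, and let $c=|C|$. The next deleted vertex $v$ belongs to $S$. By (1), the minimum degree in $G[C]$ is therefore $d_C(v)\ge d_S(v)\ge\lambda$.

Now sum the degrees in $G[C]$. The vertices of $S$ contribute at least $2w(S)$, and each other vertex contributes at least $\lambda$. Since (1) also gives $2w(S)\ge\lambda s$,

$$
2w(C)\ \ge\ 2w(S)+\lambda(c-s)\ \ge\ \lambda c. \tag{3}
$$

**Proof of (b).** By (3) and (2), $\;2w(C)\ge w(S)+\rho f(c)>\rho f(c)$. So $C$ has value greater than $\rho/2$. ∎

**Proof of (a).** Convexity and $f(0)=0$ give $f(c)/c\le f(n)/n$. By (3),

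$$
\frac{w(C)}{f(c)}\ \ge\ \frac{\lambda}{2f(c)/c}\ \ge\ \rho\cdot\frac{f(s)-f(s-1)}{2f(n)/n}.
$$

Also, $S$ spans at most $s^2/2$ edges, so a heaviest edge $e$ satisfies

$$
\frac{w(e)}{f(2)}\ \ge\ \frac{2w(S)}{s^2f(2)}\ =\ \rho\cdot\frac{f(s)/s^2}{f(2)/2}.
$$

Finding $e$ adds only $O(m)$ time to peeling. ∎

## 4. Linear programming: proof of (c)

Let $(x,y)$ be optimal for $\mathrm{LP}_k$. Choose $r$ uniformly from $(0,1]$ and put $T=\{v:y_v\ge r\}$. With positive probability, $T$ is the support.

Every $k$-element set $U$ gives a feasible 0–1 solution with objective value $w(U)$. Therefore

$$
\mathbb E\,|T|=k,\qquad \mathbb E\,w(T)=\sum_{uv\in E}w(uv)\min(y_u,y_v)\ \ge\ \sum_{e\in E}w(e)x_e\ \ge\ w(U). \tag{4}
$$

Take $k=s$ and $U=S$. By (4), the left side of (2) has expectation at least $w(S)$, and the right side has expectation exactly $w(S)$. So equality holds throughout (2) with probability one, and in particular for the support. The support is nonempty and $f(1)\ge f(2)/2>0$, so its value is $\rho$.

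Next let $(k,z)$ be a dense frontier point, with parameter $\mu$. Then $w(T)-\mu|T|\le z-\mu k$ always holds, while (4) gives the reverse inequality in expectation. So equality holds for the support. By uniqueness, the support has size $k$ and weight $z$. ∎

The LP algorithm of [1] includes the support among its candidates, so this also proves that algorithm correct.

## 5. Minimum cuts: proof of (d)

Call $X$ a *$\mu$-set* if it maximizes $w(X)-\mu|X|$ over all $X\subseteq V$. Put $W=w(V)$. Then $V$ is a $0$-set and $\varnothing$ is a $W$-set. By (1), $\lambda\le W$.

If $X$ is a $\theta\lambda$-set with $0\le\theta<1$, then comparing it with $S$ and using (2) gives

$$
w(X)\ \ge\ w(S)+\theta\lambda(|X|-s)\ \ge\ (1-\theta)\,w(S)+\theta\rho f(|X|). \tag{5}
$$

Thus $X$ contains an edge and has value at least $\theta\rho$. We do not know $\lambda$, so we compute $\mu$-sets on a grid and return the one of greatest value. Only this final comparison uses $f$.

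**Lemma.** *Let $0=\mu_0<\dots<\mu_K=W$ be available on demand. A chain of sets containing a $\mu_j$-set for every $j$ can be found in $O\big(\frac{n^3}{\log n}\log K\big)$ time, for $K\ge2$.*

*Proof.* Replace each edge by two opposite arcs, each with capacity equal to its weight. For each vertex $v$, add an arc of capacity $d_V(v)$ from a source and an arc of capacity $2\mu$ to a sink. Consider the cut whose source side meets $V$ in $X$. Each edge not inside $X$ contributes twice its weight, so the capacity is $2\big(W-w(X)+\mu|X|\big)$. Thus minimum cuts correspond exactly to $\mu$-sets.

These sets are nested. If $X$ is a $\mu$-set and $Y$ is a $\nu$-set with $\mu<\nu$, then

$$
\mu\,|Y\setminus X|\ \ge\ w(X\cup Y)-w(X)\ \ge\ w(Y)-w(X\cap Y)\ \ge\ \nu\,|Y\setminus X| .
$$

The outer inequalities express the optimality of $X$ and $Y$, and the middle one holds edge by edge. Hence $Y\subseteq X$.

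Start with $X_0=V$ and $X_K=\varnothing$, and bisect. Given $X_i\supseteq X_k$, every set sought at an intermediate index lies between them. So we may stop if $k=i+1$ or $X_i=X_k$. Otherwise let $j=\lfloor(i+k)/2\rfloor$. Merge $X_k$ into the source and $V\setminus X_i$ into the sink, and find $X_j$ by one minimum cut on $|X_i\setminus X_k|+2$ nodes. Recurse on $(i,j)$ and $(j,k)$.

There are at most $\lceil\log_2K\rceil$ levels of cuts. Within a level, the sets $X_i\setminus X_k$ are disjoint and nonempty, so the networks have at most $3n$ nodes in total. They can be built in $O(n^2)$ time and, by [6], solved in $O(n^3/\log n)$ time. ∎

The chain has at most $n+1$ distinct members, and the best one can be selected in $O(n^2)$ time. It remains to choose the grids.

**Unweighted graphs.** Take $\mu_j=j/n^2$. Then $K=n^2m$, so the time is $O(n^3)$.

The function $H(\mu)=\max_X\big(w(X)-\mu|X|\big)$ is piecewise linear on $[0,W]$. The endpoints of its pieces are fractions with denominator at most $n$, and distinct such fractions differ by more than $1/n^2$. So each piece has a grid point in its interior. The set found at that point is a $\mu$-set throughout the piece, because its line never exceeds $H$ and touches $H$ inside the piece.

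Some piece contains $\theta\lambda$ for all $\theta<1$ close enough to $1$. Letting $\theta\to1$ in (5) shows that its set is optimal.

**Weighted graphs.** Take $\mu_j=W(1+\varepsilon)^{j-K}$ for $1\le j\le K$, where $K$ is the least power of two that makes $\mu_1\le\varepsilon W/n$. Then $\log K=O\big(\log\frac{\log n}{\varepsilon}\big)$, which gives the stated time. After the powers $(1+\varepsilon)^{2^t}$ are computed by repeated squaring, each grid point used in the bisection costs one division.

If $\lambda>\mu_1$, then $\mu_j<\lambda\le(1+\varepsilon)\mu_j$ for some $j$. By (5), $X_j$ has value at least $\rho/(1+\varepsilon)$.

If $\lambda\le\mu_1$, then (2) gives $\rho f(n)\le W+\lambda n\le(1+\varepsilon)W$. So $X_0=V$ has value at least $\rho/(1+\varepsilon)$. ∎

## 6. Remarks

**The ratio 2 is tight.** This is already known for $f(x)=x$; see [12]. Take a star with $t$ leaves together with $p$ disjoint edges. Peeling may delete the star first and return value $(t+p)/(t+1+2p)$, while the star has value $t/(t+1)$. Let $p\to\infty$ and then $t\to\infty$.

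**Particular functions give better ratios.** For $f(x)=\sqrt x$ we have $\lambda\ge\rho/(2\sqrt s)$. By (3) and the AM–GM inequality,

$$
w(C)\ \ge\ \rho\,\frac{3s+c}{4\sqrt s}\ \ge\ \frac{\sqrt3}{2}\,\rho\sqrt c .
$$

So peeling has ratio $2/\sqrt3<1.16$ for this function.

**Weighted graphs can also be solved exactly in cubic time.** Gallo, Grigoriadis and Tarjan [10] find minimum cuts for all parameter values in $O(N^3)$ total time, provided that source capacities are nondecreasing linear functions of the parameter, sink capacities are nonincreasing linear functions, and all other capacities are constant. The network in the Lemma has this form, with parameter $-\mu$. By (5), the resulting finite family contains an optimal set. The Theorem does not depend on this stronger tool.

## References

1. Y. Kawase and A. Miyauchi. The densest subgraph problem with a convex/concave size function. arXiv:1703.03603, 2017. Preliminary version in ISAAC 2016.
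2. R. Andersen and K. Chellapilla. Finding dense subgraphs with size bounds. WAW 2009, 25–37.
3. C. Chekuri, K. Quanrud and M. R. Torres. Densest subgraph: supermodularity, iterative peeling, and flow. SODA 2022.
4. A. Esmailpour, K. Le and S. Sintos. Compact representations of geometric bipartite graphs via weighted biclique covers. arXiv:2608.20767, 2026, Appendix C.1.
5. K. Nagano, Y. Kawahara and K. Aihara. Size-constrained submodular minimization through minimum norm base. ICML 2011, 977–984.
6. J. Cheriyan, T. Hagerup and K. Mehlhorn. An $o(n^3)$-time maximum-flow algorithm. *SIAM J. Comput.* 25 (1996), 1144–1170.
7. M. Charikar. Greedy approximation algorithms for finding dense components in a graph. APPROX 2000, 84–95.
8. S. Khuller and B. Saha. On finding dense subgraphs. ICALP 2009, 597–608.
9. A. V. Goldberg. Finding a maximum density subgraph. Technical report, University of California, Berkeley, 1984.
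10. G. Gallo, M. D. Grigoriadis and R. E. Tarjan. A fast parametric maximum flow algorithm and applications. *SIAM J. Comput.* 18 (1989), 30–55.
11. N. Tatti. Density-friendly graph decomposition. arXiv:1904.03467, 2019. Preliminary version with A. Gionis in WWW 2015.
12. N. V. C. Gudapati, E. Malaguti and M. Monaci. In search of dense subgraphs: how good is greedy peeling? arXiv:1911.02356, 2019.
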